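\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the uniform in time Gaussian lower bound for a quantum Boltzmann equation of bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Nguyen and Tran: radial solutions of the quantum Boltzmann equation for excited atoms coupled to a condensate, with the Bogoliubov dispersion law, stay above a fixed Gaussian after any positive time. In the energy variable, the bound follows from one differential inequality and comparison with an explicit barrier. No estimate on energy surfaces and no bound on higher moments is needed.
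\end{abstract}

\section{Introduction}

Below its critical temperature, a dilute Bose gas consists of a condensate and a cloud of excited atoms. The kinetic description of this mixture goes back to Eckern \cite{E} and to Kirkpatrick and Dorfman \cite{KD}. When the gas is very cold, one keeps only the collisions that involve the condensate, in which an excitation splits into two or two excitations merge. In the spatially homogeneous case, the density $f(t,p)$ of excitations with momentum $p\in\RR^3$ and the density $n_c(t)$ of the condensate then solve
\begin{equation}\label{QB}
\partial_t f=\mathcal C_{12}[f],\qquad \dot n_c=-\int_{\RR^3}\mathcal C_{12}[f]\,dp,\qquad f(0,\cdot)=f_0,
\end{equation}
where, with $f=f(t,p)$ and $f_j=f(t,p_j)$,
\begin{equation}\label{C12}
\begin{aligned}
\mathcal C_{12}[f](p)&=n_c(t)\iint_{\RR^3\times\RR^3}\big(\mathcal R_{p,p_1,p_2}-\mathcal R_{p_1,p,p_2}-\mathcal R_{p_2,p,p_1}\big)\,dp_1dp_2,\\
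\mathcal R_{p,p_1,p_2}&=|p|^\rho|p_1|^\rho|p_2|^\rho\,\delta(p-p_1-p_2)\,\delta\big(\cE(p)-\cE(p_1)-\cE(p_2)\big)\\
&\qquad\times\big(f_1f_2(1+f)-(1+f_1)(1+f_2)f\big).
\end{aligned}
\end{equation}
Here $\rho\in[1,2]$, and the energy is given by the Bogoliubov law
$$\cE(p)=|p|\sqrt{1+|p|^2}.$$
As in \cite{NT}, the physical constants have been set to one, which amounts to rescaling $p$, $t$ and $n_c$. The two equations in \eqref{QB} give the conservation of the total mass,
\begin{equation}\label{mass}
\int_{\RR^3}f(t,p)\,dp+n_c(t)=\mathfrak M .
\end{equation}

\bigskip

The Cauchy problem and the stability of the condensate were studied by Alonso, Gamba and Tran \cite{AGT} for a linear dispersion law. See \cite{CE} for a related system, and \cite{StT} for recent work on the long time behavior of three-wave equations. For the full Bogoliubov law, Nguyen and Tran \cite{NT} obtained the following theorem, which is the subject of this paper. We denote by $\mathbb L^1_m$ the space with norm $\int_{\RR^3}(1+\cE(p)^m)|f(p)|\,dp$.

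\begin{theorem}\label{main}
Let $m\ge1$, and let $(f,n_c)$ be a classical solution of \eqref{QB}--\eqref{C12} with $f\geq0$ radial,
$$f\in C^1\big([0,\infty),\mathbb L^1_m\cap C(\RR^3)\big),\qquad n_c\in C^1([0,\infty)),\qquad n_c(t)\ge n_0>0 .$$
Suppose that $f_0(p)\ge\theta_0$ for $|p|\le R_0$, where $\theta_0,R_0>0$. Then for every $T>0$ there are $\theta_1,\theta_2>0$ such that
$$f(t,p)\ge\theta_1\exp(-\theta_2|p|^2),\qquad\forall~t\ge T,\quad\forall~p\in\RR^3 .$$
\end{theorem}

\begin{remark}
The proof gives $\theta_1=\min\{\theta_0,2^{-7}\}$ and $\theta_2=C+C\log\big(1+\frac1{n_0T}\big)$, where $C$ depends only on $\rho,\mathfrak M,\theta_0,R_0$. Uniqueness of the solution, which is assumed in \cite{NT}, is not used. Nor do we assume that the energy is conserved; for $m=1$ the usual symmetrization with the test function $\cE$ is only formal.
\end{remark}

Lower bounds for the Boltzmann equation begin with Carleman \cite{Ca}, who spread a bound on a ball to larger and larger balls by means of the gain term. Pulvirenti and Wennberg \cite{PW} reached the Gaussian rate in this way, and Mouhot \cite{Mo} treated inhomogeneous solutions. The proof in \cite{NT}, which is the only earlier proof of Theorem \ref{main} known to us, follows this scheme. It parametrizes two families of energy surfaces and bounds the second energy moment in order to control the loss term. It then iterates Duhamel's formula over a sequence of shrinking time steps, and restarts the whole argument on successive time intervals.

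Our proof rests on three observations. First, wherever $f$ is small, the loss by absorption of energetic particles is outweighed by the gain from their spontaneous decay. The remaining loss is controlled by the mass, so higher moments play no role. Second, a fixed amount of mass stays away from $p=0$ forever, and its decay keeps $f$ above a constant near $p=0$. This makes the bound uniform in time, without any restart. Third, a single barrier of the form $\theta\,\sigma(t)^{\cE(p)/\epsilon-1}$ then works for all large momenta and all times.

Several of the tools are borrowed, although no outside result is invoked. The reading of isotropic three-wave equations as coagulation--fragmentation equations is found in \cite{Co,SoT}. The Jacobian in Lemma \ref{lem-radial} also appears, at the end of the surface computations, in \cite{NT}. The test function $1-e^{-\lambda x}$ is the Bernstein transform of coagulation theory \cite{MP,DLP}, where it is also classical that strong fragmentation dominates coagulation \cite{dC}. That the energy cannot decrease is proved by approximating the energy weight, as for the Boltzmann equation in \cite{Lu,MW}. Tails of gain and loss terms are paired in \cite{AGT} to obtain an upper bound. Barriers were used for the Boltzmann equation in \cite{GPV,IMS}, and ours resembles Smoluchowski's solution $t^{k-1}/(1+t)^{k+1}$ of the discrete coagulation equation \cite{Sm}. The use of the gain term to spread positivity remains Carleman's.

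\bigskip

The paper is organized in three parts.
\begin{itemize}
\item Section \ref{sec-energy} rewrites the equation on the half line.
\item Section \ref{sec-mass} shows that some mass stays away from the origin.
\item Section \ref{sec-lower} contains the pointwise estimates and the proof of Theorem \ref{main}.
\end{itemize}
Throughout, $f$ is a solution as in Theorem \ref{main}. We shall use the following comparison principle for functions $u,g\in C^1([0,\infty))$:
\begin{equation}\label{comp}
\text{if $u(0)\ge g(0)$, and $u'\ge g'$ whenever $u<g$, then $u\ge g$.}
\end{equation}
It holds because $(g-u)_+^2$ is nonincreasing and vanishes at $t=0$.

\section{The equation in the energy variable}\label{sec-energy}

In this section, we regard $f$ as a function of $x=\cE(p)$ and derive its equation in strong and weak form. Let $r(x)=|p|$, so that $x^2=r^2+r^4$, and set
$$a(x)=r^{\rho+1}r'=\frac{x\,r(x)^\rho}{\sqrt{1+4x^2}},\qquad b(x)=r(x)^{\rho-1},\qquad d\mu=r^2dr=\frac{a(x)}{b(x)}\,dx .$$
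The functions $a,b$ are continuous and nondecreasing on $[0,\infty)$, positive for $x>0$, and $a(0)=0$. Since $r(x)/x$ is strictly decreasing and $\rho\le2$,
\begin{equation}\label{doubling}
a(kx)\le k^3a(x),\qquad\forall~k\ge1 .
\end{equation}
Moreover,
\begin{equation}\label{asymp}
a(x)\sim\tfrac12x^{\rho/2},\qquad b(x)\sim x^{(\rho-1)/2}\qquad\text{as }x\to\infty .
\end{equation}
With $M=\mathfrak M/4\pi$, the conservation law \eqref{mass} yields, at all times,
\begin{equation}\label{mass-bd}
\int_0^\infty f\,d\mu\le M,\qquad\text{and hence}\qquad\int_0^xa(y)f(y)\,dy\le Mb(x).
\end{equation}

\begin{lemma}\label{lem-radial}
For $p\neq0$, we have $\mathcal C_{12}[f](p)=2\pi n_c\,b(x)\,Q[f](x)$, where
$$
\begin{aligned}
Q[f](x)&=2\int_0^\infty a(y)a(x+y)J(x,y)\,dy-\int_0^xa(y)a(x-y)J(y,x-y)\,dy,\\
J(x,y)&=f(x+y)\big(1+f(x)+f(y)\big)-f(x)f(y).
\end{aligned}$$
\end{lemma}

\begin{proof}
After integrating out the momentum delta function, the two other momenta are $w$ and $p-w$ in the first term of \eqref{C12}, and $w$ and $p+w$ in the last two terms. Let $u=|w|$ and $v=|p\mp w|$. In spherical coordinates with axis $p$ and polar angle $\alpha$, we have $v^2=u^2+|p|^2\mp2u|p|\cos\alpha$. Integration in the azimuth therefore turns $dw$ into $2\pi|p|^{-1}uv\,du\,dv$, on the region where $u,v,|p|$ are the sides of a triangle. With $u=r(y)$ and $v=r(z)$, the measure $|p|^\rho u^\rho v^\rho\,dw$ becomes
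$$2\pi\,b(x)\,a(y)a(z)\,dy\,dz .$$
The first term of \eqref{C12} carries the factor $-\delta(x-y-z)J(y,z)$, and each of the other two carries $\delta(z-x-y)J(x,y)$. On these lines the triangle inequalities hold strictly, because $r$ is increasing and $r(x)/x$ is strictly decreasing. It remains to integrate in $z$.
\end{proof}

We now take $2\pi\int_0^tn_c(s)\,ds$ as a new time variable. It ranges over $[0,\infty)$ since $n_c\ge n_0$. Until Section \ref{sec-proof}, the letter $t$ denotes this new time, so that
\begin{equation}\label{eq}
\partial_tf=b(x)\,Q[f](x),\qquad x>0 .
\end{equation}
For $\lambda>0$, let
$$\varphi_\lambda(x)=1-e^{-\lambda x},\qquad Y_\lambda(t)=\int_0^\infty\varphi_\lambda f\,d\mu,\qquad W(x,y)=a(x)a(y)a(x+y).$$

\begin{lemma}\label{lem-weak}
At each time, $\int_0^\infty a^2f\,dy<\infty$, the function $W(x,y)f(x)f(y)$ is integrable on $\RR_+^2$, and
\begin{equation}\label{weak}
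Y_\lambda'\ge\iint_{\RR_+^2}W(x,y)\big(f(x+y)-f(x)f(y)\big)\varphi_\lambda(x)\varphi_\lambda(y)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=f(t,1)$. Since $J(1,y)\ge(1+F)f(1+y)-Ff(y)$, we have, as $L\to\infty$,
$$\int_0^La(y)a(1+y)J(1,y)\,dy\ge\int_1^L\big[(1+F)a(y-1)-Fa(y+1)\big]a(y)f(y)\,dy-O(1).$$
The left side stays bounded, because the collision integral converges at $x=1$. By \eqref{asymp}, the bracket is asymptotic to $a(y)$. Hence $a^2f$, and with it $af$, is integrable. As $a(x+y)\le8a(x)+8a(y)$, so is $Wf(x)f(y)$.

Next, let $\psi=\varphi_\lambda\mathbf 1_{[0,N]}$. Since $WJ\ge-Wf(x)f(y)$, the Fubini--Tonelli theorem applies, and \eqref{eq} and the symmetry of $WJ$ give
$$\int_0^\infty\psi\,\partial_tf\,d\mu=\iint_{\RR_+^2}WJ\,\big[\psi(x)+\psi(y)-\psi(x+y)\big]\,dx\,dy .$$
The bracket lies in $[0,2]$, and equals $\varphi_\lambda(x)\varphi_\lambda(y)$ when $x+y\le N$. We let $N\to\infty$. The left side tends to $Y_\lambda'$. Fatou's lemma and the bound $J\ge f(x+y)-f(x)f(y)$ then yield \eqref{weak}.
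\end{proof}

\section{Mass away from the origin}\label{sec-mass}

This section contains the only integral estimate of the proof.

\begin{proposition}\label{prop-mass}
There are $\ell,\eta>0$ such that
$$\int_\ell^\infty f(t,x)\,d\mu\ge\eta,\qquad\forall~t\ge0 .$$
\end{proposition}

\begin{proof}
We first show that, for some $K=K(\rho,M)\geq0$ and all $\lambda>0$,
\begin{equation}\label{key}
Y_\lambda'\ge\int_0^\infty(y-K)\,\varphi_\lambda(y)^2f(y)\,d\mu(y).
\end{equation}
Put $h=a\varphi_\lambda$. In \eqref{weak}, we rename $x+y$ as $y$ in the linear term, and restrict the quadratic term to $x\le y$ by symmetry. This gives
$$Y_\lambda'\ge\int_0^\infty f(y)\Big[a(y)\int_0^yh(x)h(y-x)\,dx-2h(y)\int_0^ya(x+y)h(x)f(x)\,dx\Big]dy .$$
The function $h$ is increasing, and $h(y/3)\ge3^{-4}h(y)$ by \eqref{doubling} and the concavity of $\varphi_\lambda$. Keeping only $x\in[y/3,2y/3]$, we see that the first inner integral is at least $3^{-9}y\,h(y)^2$. By \eqref{doubling} and \eqref{mass-bd}, the second is at most $8Mb(y)h(y)$. Thus
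$$Y_\lambda'\ge\int_0^\infty\omega\,\varphi_\lambda^2f\,d\mu,\qquad\omega(y)=\big(3^{-9}y\,a(y)-16Mb(y)\big)\,a(y)b(y).$$
The weight $\omega$ is continuous on $[0,\infty)$, and by \eqref{asymp} it is asymptotic to a positive multiple of $y^{(3\rho+1)/2}$. Hence $\omega(y)\ge y-K$ for some $K\geq0$, which proves \eqref{key}. We use this inequality twice.

\medskip\noindent
{\bf The limit $\lambda\to0$.} Since $\varphi_\lambda(y)\le\lambda y$, we have $(y-K)\varphi_\lambda^2\ge-K^3\lambda^2$. Therefore
$$Y_\lambda(t)\ge Y_\lambda(0)-K^3M\lambda^2t.$$
Dividing by $\lambda$ and letting $\lambda\to0$, we find that the energy $E(t)=\int_0^\infty yf\,d\mu$ satisfies $E(t)\ge E(0)$.

\medskip\noindent
{\bf The case $\lambda=1$.} We have $y(1-\varphi_1^2)\le2ye^{-y}\le2\varphi_1$, so that $(y-K)\varphi_1^2\ge y-(K+2)\varphi_1$. Since $E(t)\ge E(0)\ge Y_1(0)$, the inequality \eqref{key} gives
$$Y_1'\ge Y_1(0)-(K+2)Y_1 .$$
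By \eqref{comp}, $Y_1(t)\ge2\eta:=Y_1(0)/(K+2)>0$ for all $t\geq0$. Finally, $\varphi_1(y)\le\min\{y,1\}$ implies $Y_1\le\ell M+\int_\ell^\infty f\,d\mu$, and we take $\ell=\eta/M$.
\end{proof}

\section{Uniform lower bound}\label{sec-lower}

We turn to pointwise estimates. In view of \eqref{comp}, the collision operator has to be estimated only at points where $f$ is small. Set
$$\theta=\min\{\theta_0,2^{-7}\},\qquad\nu(x)=x\,a(x)^2+4M\,a(3x)\,b(2x).$$
The function $\nu$ is continuous and increasing, with $\nu(0)=0$ and $\nu(x)\sim x\,a(x)^2$ as $x\to\infty$.

\begin{lemma}\label{lem-point}
If $x>0$ and $f(t,x)\le\theta$, then at time $t$
\begin{equation}\label{point}
Q[f](x)\ge\int_0^xa(y)a(x-y)f(y)f(x-y)\,dy+\frac18\int_{2x}^\infty a^2f\,dy-\nu(x)f(x).
\end{equation}
\end{lemma}

\begin{proof}
The second term of $Q[f](x)$, with its sign, equals the first integral in \eqref{point} minus
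$$f(x)\int_0^xa(y)a(x-y)\big(1+2f(y)\big)\,dy\le\big(x\,a(x)^2+2Ma(x)b(x)\big)f(x),$$
where we used \eqref{mass-bd}. In the first term of $Q[f](x)$, we use $J\ge f(x+y)-f(x)f(y)$, shift the variable in the linear part, and apply \eqref{mass-bd} on $[0,2x]$. This bounds that term from below by
$$2\int_{2x}^\infty\big[a(y-x)-f(x)a(y+x)\big]a(y)f(y)\,dy-2Ma(3x)b(2x)f(x).$$
For $y\ge2x$, \eqref{doubling} gives $a(y-x)\ge a(y)/8$ and $a(y+x)\le8a(y)$. As $f(x)\le2^{-7}$, the bracket is at least $a(y)/16$. Adding the two estimates, we obtain \eqref{point}.
\end{proof}

The second integral in \eqref{point} takes care of low energies, and the first one of high energies.

\begin{lemma}\label{lem-low}
There is $\epsilon>0$ such that $f(t,x)\ge\theta$ for all $t\ge0$ and $0\le x\le3\epsilon$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-mass}, at all times,
$$\int_\ell^\infty a^2f\,dy=\int_\ell^\infty abf\,d\mu\ge\gamma:=a(\ell)b(\ell)\eta>0 .$$
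Choose $\epsilon>0$ so small that $r(3\epsilon)\le R_0$, $6\epsilon\le\ell$ and $\nu(3\epsilon)\le\gamma$. Fix $x\in(0,3\epsilon]$. Then $f(0,x)\ge\theta$, and whenever $f(t,x)<\theta$, Lemma \ref{lem-point} gives $Q[f](x)\ge\gamma/8-\gamma\theta>0$. We conclude by \eqref{comp}. The case $x=0$ follows by continuity.
\end{proof}

\begin{lemma}\label{lem-high}
There is $\kappa\in(0,1]$ such that, with $\sigma(t)=\kappa t/(1+t)$,
\begin{equation}\label{barrier}
f(t,x)\ge g(t,x):=\theta\,\sigma(t)^{x/\epsilon-1},\qquad\forall~t\ge0,\quad\forall~x>\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
We fix $\kappa\in(0,1]$ such that
\begin{equation}\label{kappa}
\kappa\Big(\nu(x)+\frac{x}{\epsilon\,b(x)}\Big)\le3^{-7}\theta\,x\,a(x)^2,\qquad\forall~x\ge3\epsilon .
\end{equation}
This is possible because the expression in parentheses, divided by $x\,a(x)^2$, is continuous on $[3\epsilon,\infty)$ and tends to $1$ at infinity. Note that $\sigma\le\kappa$, $\sigma'\le\kappa$ and $g\le\theta$.

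By Lemma \ref{lem-low}, \eqref{barrier} holds for $x\le3\epsilon$. It therefore suffices to show that if it holds for $x\le X$, where $X\ge3\epsilon$, then it holds for $x\le3X/2$. Fix $x\in(X,3X/2]$. For $y\in[x/3,2x/3]$, both $y$ and $x-y$ lie in $(\epsilon,X]$, so that
$$f(t,y)f(t,x-y)\ge\theta^2\sigma^{x/\epsilon-2},\qquad a(y)a(x-y)\ge3^{-6}a(x)^2 .$$
Whenever $f(t,x)<g(t,x)$, Lemma \ref{lem-point} and \eqref{kappa} then give
$$\partial_tf(t,x)\ge\theta\sigma^{x/\epsilon-2}\,b(x)\Big(3^{-7}\theta\,x\,a(x)^2-\kappa\,\nu(x)\Big)\ge\theta\sigma^{x/\epsilon-2}\,\frac{\kappa x}{\epsilon}\ge\partial_tg(t,x).$$
Since $g(0,x)=0$, \eqref{comp} yields $f(t,x)\ge g(t,x)$ for all $t\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-proof}

Let $R=r(\epsilon)$. Since $\cE(p)/|p|^2$ decreases with $|p|$, we have $\cE(p)/\epsilon\le|p|^2/R^2$ for $|p|\ge R$. Lemma \ref{lem-low} for $|p|\le R$ and Lemma \ref{lem-high} for $|p|>R$ thus show that, at every positive time,
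$$f\ge\theta\,\sigma^{|p|^2/R^2},\qquad\forall~p\in\RR^3 .$$
An original time $t\ge T$ corresponds to a new time of at least $2\pi n_0T$, and $\sigma$ is increasing. The theorem follows, with
$$\theta_1=\theta,\qquad\theta_2=\frac1{R^2}\log\frac1{\sigma(2\pi n_0T)} .$$
\qed

\begin{thebibliography}{99}

\bibitem{AGT} R. Alonso, I. M. Gamba and M.-B. Tran, The Cauchy problem and BEC stability for the quantum Boltzmann-condensation system for bosons at very low temperature, arXiv:1609.07467.

\bibitem{Ca} T. Carleman, Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann, \emph{Acta Math.} 60 (1933).

\bibitem{Co} C. Connaughton, Numerical solutions of the isotropic 3-wave kinetic equation, \emph{Physica D} 238 (2009); arXiv:0905.1589.

\bibitem{CE} E. Cort\'es and M. Escobedo, On a system of equations for the normal fluid-condensate interaction in a Bose gas, \emph{J. Funct. Anal.} 278 (2020); arXiv:1803.09964.

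\bibitem{dC} F. P. da Costa, Existence and uniqueness of density conserving solutions to the coagulation-fragmentation equations with strong fragmentation, \emph{J. Math. Anal. Appl.} 192 (1995).

\bibitem{DLP} P. Degond, J.-G. Liu and R. L. Pego, Coagulation-fragmentation model for animal group-size statistics, \emph{J. Nonlinear Sci.} 27 (2017); arXiv:1510.06077.

\bibitem{E} U. Eckern, Relaxation processes in a condensed Bose gas, \emph{J. Low Temp. Phys.} 54 (1984).

\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009); arXiv:math/0701081.

\bibitem{IMS} C. Imbert, C. Mouhot and L. Silvestre, Gaussian lower bounds for the Boltzmann equation without cutoff, \emph{SIAM J. Math. Anal.} 52 (2020); arXiv:1903.11278.

\bibitem{KD} T. R. Kirkpatrick and J. R. Dorfman, Transport in a dilute but condensed nonideal Bose gas: kinetic equations, \emph{J. Low Temp. Phys.} 58 (1985).

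\bibitem{Lu} X. Lu, Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation, \emph{J. Stat. Phys.} 96 (1999).

\bibitem{MP} G. Menon and R. L. Pego, Approach to self-similarity in Smoluchowski's coagulation equations, \emph{Comm. Pure Appl. Math.} 57 (2004).

\bibitem{MW} S. Mischler and B. Wennberg, On the spatially homogeneous Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).

\bibitem{Mo} C. Mouhot, Quantitative lower bounds for the full Boltzmann equation, Part I: periodic boundary conditions, \emph{Comm. Partial Differential Equations} 30 (2005).

\bibitem{NT} T. T. Nguyen and M.-B. Tran, Uniform in time lower bound for solutions to a quantum Boltzmann equation of bosons, \emph{Arch. Ration. Mech. Anal.} 231 (2019); arXiv:1605.07890.

\bibitem{PW} A. Pulvirenti and B. Wennberg, A Maxwellian lower bound for solutions to the Boltzmann equation, \emph{Comm. Math. Phys.} 183 (1997).

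\bibitem{Sm} M. von Smoluchowski, Drei Vortr\"age \"uber Diffusion, Brownsche Molekularbewegung und Koagulation von Kolloidteilchen, \emph{Physik. Z.} 17 (1916).

\bibitem{SoT} A. Soffer and M.-B. Tran, On the energy cascade of 3-wave kinetic equations: beyond Kolmogorov--Zakharov solutions, \emph{Comm. Math. Phys.} 376 (2020); arXiv:1811.06951.

\bibitem{StT} G. Staffilani and M.-B. Tran, Entropy structures and long-time relaxation for 3-wave kinetic equations, arXiv:2605.10788.

\end{thebibliography}

\end{document}
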